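# Spatial birth and death processes with interacting deaths and non-Lipschitz rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcia and Kurtz constructed infinite spatial birth and death processes with constant death rate and a globally Lipschitz birth rate, and proved exponential ergodicity under a subcriticality condition. We remove both restrictions on the rates. We prove strong existence and pathwise uniqueness when births and deaths both interact at infinite range, with Lipschitz constants that may grow exponentially in the local density. We extend the subcriticality criterion to configuration-dependent death rates, with a sharp constant. We also construct the non-equilibrium Glauber dynamics of the Lennard-Jones gas at every temperature and activity, and prove exponential convergence to equilibrium at low activity.

## 1. Introduction

A spatial birth and death process on a Polish space $S$ has formal generator
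$$
\mathcal AG(\eta)=\int [G(\eta+\varepsilon_x)-G(\eta)]\lambda(x,\eta)\beta(dx)+\int [G(\eta-\varepsilon_x)-G(\eta)]\delta(x,\eta)\eta(dx),
$$
where $\varepsilon_x$ is the unit mass at $x$. Garcia and Kurtz [GK, Theorems 2.13, 3.3 and 3.10] assume that $\delta\equiv1$ and that
$$
|\lambda(x,\eta)-\lambda(x,\eta')|\le\int a(x,y)\,|\eta-\eta'|(dy). \tag{1.1}
$$
For a positive weight $c$, put $M=\sup_x\int c(x)a(x,y)c(y)^{-1}\beta(dy)$. They obtain existence and uniqueness if $M<\infty$, and exponential ergodicity if $M<1$.

**Previous results.** The theorem of [GK] is still the construction used in current work, for example [EHS]. The results I know beyond it are of the following kinds.

* Penrose [P] treats finite-range interactions. Lattice systems with unbounded rates are treated in [BKK, MOP].
* Several particular continuum models with pairwise additive death rates have been constructed: the Bolker–Pacala model for tempered initial populations [FM], and models with configuration-independent births [BMN, KR]. Kozitsky and Röckner [KR] leave open the extension of their theorem to Bolker–Pacala births.
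* For general rates, Finkelshtein, Kondratiev and Kutoviy [FKK] construct an evolution of correlation functions under a smallness condition. They note that existence of the process is open for most models used in applications.
* For Glauber dynamics with a superstable potential such as Lennard-Jones, Kondratiev and Lytvynov [KL] construct the *equilibrium* process. Non-equilibrium constructions and convergence results for these rates assume a nonnegative potential [KKZ, GJM] or a locally stable one [BGP], so that $\lambda$ is bounded. For Lennard-Jones, $\lambda$ is unbounded and $M=\infty$ at every activity.

**New results.** To my knowledge, the following three theorems are new.

1. Theorem 1 gives well-posedness for general birth and death rates. The interaction need only be summable, its strength may grow exponentially in the local density, and there is no smallness or monotonicity assumption.
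2. Theorem 2 shows that if $\lambda\le\Lambda$ and $\delta\ge1$ has Lipschitz kernel $b$, then the Garcia–Kurtz theorem holds with $a+\Lambda b$ in place of $a$. The threshold $1$ is sharp, however it is divided between births and deaths.
3. Theorem 3 gives existence, uniqueness and low-activity exponential ergodicity for Lennard-Jones type potentials.

I do not improve the activity thresholds known for repulsive potentials [GJM].

The proofs borrow several ideas. Counting self-avoiding paths of disagreements comes from disagreement percolation [BM]. Weighting disagreements by a Lyapunov function goes back to Dobrushin and Pechersky [DP]. Disagreements are viewed as an infection in [BMN, MOP].

## 2. Setting and results

### 2.1 The equation

Partition $S$ into countably many Borel *cells* $Q_i$, $i\in I$, with $\beta(Q_i)<\infty$. Write $Q_F=\bigcup_{i\in F}Q_i$. A configuration is a counting measure that is finite on each cell. The rates are measurable and nonnegative, and we put
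$$
n_i(\eta)=\eta(Q_i),\qquad \lambda_i(\eta)=\int_{Q_i}\lambda(x,\eta)\beta(dx),\qquad \delta_i(\eta)=\int_{Q_i}\delta(x,\eta)\eta(dx).
$$

Let $\mathcal N$ be a Poisson measure on $S\times(0,\infty)^2$ with intensity $\beta(dx)\,ds\,du$. Give the label $(i,0,k)$ to the $k$th initial particle in $Q_i$. Give the label $(i,h,k)$ to the $k$th atom of $\mathcal N$, in order of time, with $x\in Q_i$ and $u\in(h-1,h]$. Each label $\alpha$ has its own independent unit Poisson measure $\mathcal D_\alpha$ on $(0,\infty)^2$. We use any filtration for which this noise is jointly Poisson and $\eta_0$ is $\mathcal F_0$-measurable. The equation is
$$
\begin{aligned}
\eta_t=\eta_0&+\int_{s\le t}\varepsilon_x\mathbf 1\{u\le\lambda(x,\eta_{s-})\}\,\mathcal N(dx,ds,du)\\
&-\sum_\alpha\int_{s\le t}\varepsilon_{x_\alpha}\mathbf 1\{\alpha\in\eta_{s-},\ u\le\delta(x_\alpha,\eta_{s-})\}\,\mathcal D_\alpha(ds,du).
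\end{aligned}\tag{2.1}
$$
For $\delta\equiv1$ this is the equation of [GK], with lifetimes read off from the $\mathcal D_\alpha$. For general $\delta$ we generate deaths by thinning, rather than by the integrated hazards proposed there.

Particles keep their labels, and configurations are compared as labelled sets. A *solution* is adapted and has finitely many jumps in each cell in bounded time. A solution *in volume $F\subseteq I$* is one for which $\eta_0$ and $\lambda$ are restricted to $Q_F$. Let $B_i(T)$ be the number of particles ever present in $Q_i$ during $[0,T]$. A solution is *tempered* if $\sup_i\mathbb EB_i(T)<\infty$ for all $T$.

We call (2.1) *well posed* in a class of solutions if:

* the class contains a solution $\eta$ adapted to $\eta_0$ and the noise;
* any two solutions in the class with the same $\eta_0$ and noise coincide;
* the finite-volume solutions satisfy $\mathbb P(\eta^F=\eta\text{ on }Q_i\times[0,T])\to1$ as $F\uparrow I$.

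If $\eta_0$ has law $\mu$, we write $\mu\mathsf T_t$ and $\mu\mathsf T_t^F$ for the laws of $\eta_t$ and $\eta_t^F$. For finite $J$, $\|\cdot\|_J$ denotes total variation distance on $Q_J$. *Local convergence* means convergence in every $\|\cdot\|_J$.

### 2.2 Well-posedness

Let $P=(p_{ij})$ be a symmetric stochastic matrix on $I$ with $p_*=\inf_ip_{ii}>0$. No decay is assumed. The local density is $N_i=\sum_jp_{ij}n_j$, so $n_i\le N_i/p_*$. The rates need only be defined on $\Gamma=\{\eta:N_i(\eta)<\infty\text{ for all }i\}$, and $\delta$ is assumed finite there. Tempered solutions stay in $\Gamma$.

**Condition $(L_\kappa)$.** There is a constant $L$ such that $\lambda_i\le Le^{\kappa N_i}$ for all $i$ and, whenever $\eta,\eta'\in\Gamma$ agree on $Q_i$,
$$
\begin{aligned}
\int_{Q_i}|\lambda(x,\eta)-\lambda(x,\eta')|\beta(dx)&+\int_{Q_i}|\delta(x,\eta)-\delta(x,\eta')|\eta(dx)\\
&\le Le^{\kappa(N_i(\eta)+N_i(\eta'))}\sum_jp_{ij}|\eta-\eta'|(Q_j).
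\end{aligned}
$$

Write $|\theta|=\sum_i\theta_i$ for $\theta\in\ell^1_+(I)$. Call $\eta_0$ *$\Theta$-regular* if there is a constant $C$ such that
$$
\mathbb Ee^{\theta\cdot n(\eta_0)}\le e^{C|\theta|}\qquad\text{for all }\theta\in\ell^1_+\text{ with }\sup_i\theta_i\le\Theta.
$$
Call it *regular* if it is $\Theta$-regular for every $\Theta$. Deterministic configurations with bounded $n_i$ are regular. On $\mathbb R^d$ with cubic cells, so are homogeneous Poisson processes and all laws satisfying a Ruelle bound.

**Theorem 1.** *Assume one of the following.*

**(a) Linear growth.** *$\lambda_i\le K(1+N_i)$ for some $K$; $(L_\kappa)$ holds for every $\kappa>0$; and $\eta_0$ is $\Theta$-regular for some $\Theta>0$.*

**(b) Self-inhibition.** *For some $K$ and $\rho\in[0,1)$, $\lambda_i\le K$ whenever $n_i\ge\rho N_i$; $(L_\kappa)$ holds for some $\kappa$; and $\eta_0$ is regular.*

**(c) Dominant deaths.** *$\lambda_i\le\sum_jp_{ij}\psi(n_j)$ and $\delta_i\ge\chi(n_i)$, where $\psi,\chi:\mathbb N_0\to[0,\infty)$ and $\psi(n)=o(\chi(n))$; $(L_\kappa)$ holds for some $\kappa$; and $\eta_0$ is regular.*

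*Then (2.1) is well posed among tempered solutions. The solution is Markov, and each $\eta_t$ again satisfies the assumption on $\eta_0$.*

Here are some examples on $\mathbb R^d$ with cubic cells. Call $f$ *cube-summable* if $\sum_i\sup_{Q_i}|f|<\infty$, and write $f*\eta(x)=\int f(x-y)\eta(dy)$.

* Case (a) covers every $\lambda$ satisfying (1.1) with an integrable convolution kernel and bounded $\lambda(\cdot,\emptyset)$, together with $\delta=\delta_0+a^-*(\eta-\varepsilon_x)(x)$ for cube-summable $a^-\ge0$. This includes the translation-invariant Garcia–Kurtz setting and the Bolker–Pacala model with any integrable dispersal kernel.
* Case (b) covers $\lambda=ze^{-(1-s)\phi*\eta(x)}$ and $\delta=e^{s\phi*(\eta-\varepsilon_x)(x)}$, for all $z>0$, $s\in[0,1]$ and cube-summable $\phi\ge0$.
* Case (c), with small cubes, covers $\lambda=(1+a^+*\eta)^q$ and $\delta=(1+a^-*\eta)^q$. Here $q\ge1$, the kernels $a^\pm\ge0$ are cube-summable, and $a^-$ is bounded away from zero near the origin.

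In each example, take $p_{ij}$ proportional to $\mathbf 1_{i=j}$ plus the suprema of the symmetrized kernels over $Q_i-Q_j$. For a birth kernel that is merely integrable, use its integral over $Q_i-Q_j$ instead.

### 2.3 Subcriticality with interacting deaths

Assume (1.1), and that $\lambda(x,\eta)\le\Lambda(x)$ with $0<\Lambda<\infty$. Assume that $\delta\in[1,\infty]$ is finite on finite configurations and that, for $x$ belonging to both $\eta$ and $\eta'$,
$$
\delta(x,\eta)\le\delta(x,\eta')+\int b(x,y)|\eta-\eta'|(dy).
$$
Assume that, for a positive weight $c$ and some $M\in(0,\infty)$,
$$
\sup_x\int\frac{c(x)\,[a(x,y)+\Lambda(x)b(x,y)]}{c(y)}\,\beta(dy)\le M. \tag{2.2}
$$

Put $\nu=\Lambda\beta$, $g=1/(c\Lambda)$ and $r(x,y)=a(x,y)/\Lambda(x)+b(x,y)$. Call a measure $\nu_0$ *moderate* if $1+g$ is $\nu_0$-integrable on each cell and
$$
\int r(x,y)(1+g(y))\nu_0(dy)\le Cg(x)\qquad\text{for all }x.
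$$
This is the finiteness needed to start a Gronwall argument. We assume that $\nu$ is moderate, which is automatic when $c$ and $\Lambda$ are constant.

Call $\eta_0$ *sub-Poisson* if, for some moderate $\nu_0$, its $k$th factorial moment measure is at most $\nu_0^{\otimes k}$ for every $k$. Every moderate deterministic configuration qualifies.

**Theorem 2.** *Under these assumptions the following hold.*

*(i) For sub-Poisson $\eta_0$, (2.1) is well posed among all solutions. The solution is Markov and stays sub-Poisson.*

*(ii) If $M<1$, there is exactly one sub-Poisson stationary law $\pi$. For every sub-Poisson $\mu$ and finite $J$,*
$$
\|\mu\mathsf T_t-\pi\|_J\le C_{\mu,J}\,e^{-(1-M)t}.
$$

*(iii) Let $M_1,M_2\ge0$ with $M_1+M_2>1$. There is a model with $c=\Lambda=1$, $\int a(x,y)\beta(dy)=M_1$ and $\int b(x,y)\beta(dy)=M_2$ in which two sub-Poisson initial laws do not converge to a common limit.*

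For convolution kernels on $\mathbb R^d$ and constant $\Lambda$, the criterion in (ii) is $\|a\|_1+\Lambda\|b\|_1<1$.

### 2.4 Lennard-Jones dynamics

Let $\phi:\mathbb R^d\to(-\infty,\infty]$ be even, measurable and bounded below. Assume that:

* $\phi(0)=\infty$ and $|x|^d\phi(x)\to\infty$ as $x\to0$;
* outside some ball, $|\phi|$ is bounded by an integrable, radially nonincreasing function.

This includes every positive multiple of $|x|^{-12}-|x|^{-6}$ for $d\le5$. Let $\beta$ be Lebesgue measure, and take
$$
\lambda(x,\eta)=ze^{-\phi*\eta(x)},\qquad\delta\equiv1.
$$
The cells are small cubes, chosen in Section 6. Regularity and temperedness do not depend on their size. For finite $F$, let $\mu_F$ be the Gibbs measure in $Q_F$ with potential $\phi$, activity $z$ and empty boundary condition.

**Theorem 3.** *(i) For every $z>0$ and every regular $\eta_0$, (2.1) is well posed among tempered solutions.*

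*(ii) There are $z_0(\phi)>0$ and an absolute constant $\gamma>0$ such that the following holds for $z\le z_0$. The measures $\mu_F$ converge locally to a regular law $\pi$, which is the only regular stationary law. For every regular $\mu$ and finite $J$,*
$$
\|\mu\mathsf T_t-\pi\|_J\le C_\mu|J|e^{-\gamma t}.
$$

## 3. Two tools

For two solutions $\eta,\eta'$ driven by the same noise, a bar denotes the sum over both. For example, $\bar n_i=n_i(\eta)+n_i(\eta')$. The coordinate vectors of $\ell^1(I)$ are $e_i$.

### Exponential supermartingales

We will use processes $Z=e^{\theta(t)\cdot X(t)}$, where $\theta$ is a $C^1$ path in $\ell^1_+$ and $X$ changes only at births and deaths. In every application, $\theta\cdot X$ has bounded jumps, and temperedness makes its total variation integrable. By Itô's formula, $Z$ is a local martingale plus $\int ZG\,dt$, where
$$
G=\dot\theta\cdot X+\sum_{\text{events}}(\text{rate})\,\big(e^{\text{jump of }\theta\cdot X}-1\big).
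$$
We call $G$ the *growth rate* of $Z$. If $G\le-H\le0$ and $\mathbb EZ(0)<\infty$, then localization and Fatou's lemma show that
$$
Z,\qquad Z+\int_0^\cdot HZ\,dt,\qquad Z\exp\Big(\int_0^\cdot H\,dt\Big)\qquad\text{are supermartingales.} \tag{3.1}
$$

### A self-avoiding Gronwall inequality

The ordinary Gronwall iteration can collect the unbounded Lipschitz constant of a single cell arbitrarily often. If we follow *first* disagreement times instead, each cell is used only once.

Fix $T$. Let $\tau_i$ be stopping times, let $W$ and $V_i$ be positive càdlàg adapted processes, and let $q_i\ge0$ be progressive. For finite $J$ and $i\notin J$, put $\tau_J=\min_{k\in J}\tau_k$, with $\tau_\emptyset=\infty$, and
$$
Z_{i,J}=WV_i\prod_{k\in J}V_k^2,\qquad f(i,J)=\mathbb E\big[Z_{i,J}(\tau_i);\ \tau_i\le T,\ \tau_i<\tau_J\big].
$$

**Lemma 4.** *Suppose that for all such $i,J$, all $k\in J$ and all stopping times $\sigma\le T$,*
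$$
Z_{i,J}(t)\le C_*Z_{i,J}(t-),\qquad \mathbb E\Big[\int_\sigma^Tq_kZ_{i,J}\,dt\,\Big|\,\mathcal F_\sigma\Big]\le\omega Z_{i,J}(\sigma). \tag{3.2}
$$
*Suppose that, for a given $i$, the counting process $\mathbf 1\{0<\tau_i\le t\}$ has intensity at most*
$$
q_iV_i\sum_jp_{ij}V_j\mathbf 1\{\tau_j<t\}. \tag{3.3}
$$
*Then for every finite $J\not\ni i$, with $J'=J\cup\{i\}$,*
$$
f(i,J)\le\mathbb E[Z_{i,J}(0);\tau_i=0]+C_*\omega\sum_{j\notin J'}p_{ij}f(j,J').
$$

*Proof.* The contribution of $\{\tau_i>0\}$ to $f(i,J)$ is at most
$$
C_*\,\mathbb E\int_{(0,T]}Z_{i,J}(t-)\mathbf 1\{t\le\tau_{J'}\}\,d\mathbf 1\{\tau_i\le t\}.
$$
The integrand is predictable, so by (3.3) this is at most
$$
C_*\sum_jp_{ij}\,\mathbb E\int_0^Tq_iZ_{i,J}V_iV_j\mathbf 1\{\tau_j<t\le\tau_{J'}\}\,dt.
$$
The terms with $j\in J'$ vanish. For $j\notin J'$ we have $Z_{i,J}V_iV_j=Z_{j,J'}$, and the indicator is at most $\mathbf 1\{\tau_j\le T,\tau_j<\tau_{J'}\}\mathbf 1\{t>\tau_j\}$. The first of these two factors is $\mathcal F_{\tau_j\wedge T}$-measurable. Now apply (3.2) with $k=i$ and $\sigma=\tau_j\wedge T$. ∎

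## 4. Proof of Theorem 1

Fix $T$. Let $\eta,\eta'$ be tempered solutions in volumes $F\subseteq F'\subseteq I$, built from the same $\eta_0$ and noise. Constants in this section depend only on $T$ and the constants in the hypotheses. In particular, they do not depend on $F$ or $F'$.

### Step 1. Weights

**Lemma 5.** *There are $\kappa>0$ for which $(L_\kappa)$ holds, a constant $C_*\ge1$, and processes $V_i\ge e^{\kappa\bar N_i}$ on $[0,T]$ with the following property. For each finitely supported $m:I\to[0,2]$, the product $V^m=\prod_iV_i^{m_i}$ is a supermartingale, and*
$$
V^m(t)\le C_*V^m(t-),\qquad\mathbb EV^m(0)\le C_*^{|m|}.
$$
*In cases (b) and (c), $\kappa$ may be taken arbitrarily large.*

*Proof.* We take $V_i=\exp(\theta^i\cdot X+C_1(T-t))$, with $\theta^i$ and $X$ specified below. Write $\theta=\sum_im_i\theta^i$. In each case:

* $\theta^i\cdot X\ge\kappa\bar N_i$;
* the entries of $\theta$ are uniformly bounded, and $|\theta|\le C|m|$;
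* $X(0)\le1+2n(\eta_0)$;
* an event changes only one coordinate of $X$, by at most 2.

These facts and the regularity of $\eta_0$ give the two displayed bounds. It remains to show that $e^{\theta\cdot X}$ has growth rate at most $C|\theta|$, since we can then take $C_1$ large.

*Case (a).* Let $X_i(t)$ count the particles in $Q_i$ that have belonged to $\eta$ or $\eta'$ by time $t$. Then $\bar n\le2X$, and $X_i$ makes unit jumps at rate at most $2K(1+(PX)_i)$. Choose $\kappa$ with $4\kappa e^{4KT}\le\min(1,\Theta)$, and put
$$
\theta^i(t)=2\kappa\,e^{4K(T-t)P}Pe_i.
$$
Then $\theta_j\le\min(1,\Theta)$, so $e^{\theta_j}-1\le2\theta_j$. Since $P$ is symmetric, the growth rate is at most
$$
-4K(P\theta)\cdot X+4K\theta\cdot(1+PX)=4K|\theta|.
$$

*Case (b).* Call a birth in $Q_i$ *ordinary* for a solution if that solution has $n_i\ge\rho N_i$ just before it. Let $X_i(t)$ be $1+n_i(\eta_0)$ plus the number of times up to $t$ at which either solution has an ordinary birth in $Q_i$. Thus $X_i$ jumps at rate at most $2K$.

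For either solution, let $n_i^*(t)=\sup_{s\le t}n_i(s)$. Just after a non-ordinary birth in $Q_i$, we have $n_i\le1+\rho(Pn^*)_i$. Considering the last such birth before any given time, if there is one, we obtain
$$
n^*\le X+\rho Pn^*.
$$
Iterate this inequality. The remainder $\rho^kP^kn^*$ tends to zero in mean, by temperedness. Hence $n^*\le RX$, where $R=\sum_{k\ge0}\rho^kP^k$.

Put $\theta^i=2\kappa RPe_i$. Then $\theta^i\cdot X\ge\kappa\bar N_i$ and $\theta_j\le4\kappa/(1-\rho)$. The growth rate is at most $2K\sum_j(e^{\theta_j}-1)\le C|\theta|$.

*Case (c).* Put $X=\bar n$ and $\theta^i=2\kappa\sum_{k\ge0}2^{-k}P^ke_i$. Then $\theta_j\le8\kappa$ and $P\theta\le2\theta$. Birth events in $Q_j$ occur at rate at most $\bar\lambda_j$, and death events at rate at least $\bar\delta_j/2$. So the growth rate is at most $\sum_j\theta_j(c_1\bar\lambda_j-c_2\bar\delta_j)$, for constants $c_1,c_2>0$ depending on $\kappa$. Since $P\theta\le2\theta$, each solution contributes at most
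$$
\sum_j\theta_j\big[2c_1\psi(n_j)-c_2\chi(n_j)\big]\le C|\theta|.\qquad∎
$$

### Step 2. Finite volume

For finite $F$, construct the solution jump by jump. The proof of Lemma 5, with $\eta'=\eta$, applies up to the time $\sigma_k$ of the $k$th birth. Since $\lambda_i\le LV_i$,
$$
\mathbb EB_i(T\wedge\sigma_k)\le\mathbb En_i(\eta_0)+LTC_*.
$$
Letting $k\to\infty$ shows that there is no explosion and that
$$
\sup_{F\text{ finite}}\ \sup_i\ \mathbb EB_i^F(T)<\infty. \tag{4.1}
$$

### Step 3. Comparison and uniqueness

Let $\tau_i$ be the first time at which $\eta$ and $\eta'$ differ in $Q_i$. For $i\in F$ we have $\tau_i>0$, and until $\tau_i$ its intensity is the left side of $(L_\kappa)$. Moreover, for almost every $t$,
$$
|\eta_t-\eta'_t|(Q_j)\le\bar n_j\mathbf 1\{\tau_j<t\}\le(\kappa p_*)^{-1}V_j\mathbf 1\{\tau_j<t\}.
$$
So (3.3) holds for $i\in F$, with the constant $q_i=q=L/(\kappa p_*)$.

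Take $W=e^{-\gamma t}$. By Lemma 5, (3.2) holds with $\omega=q/\gamma$. By optional stopping, $f(i,J)\le C_*^{2|J|+1}$ for all $i$. Choose $\gamma$ so that $C_*^3\omega\le1/2$. Lemma 4 shows that $\tilde f(i)=\sup_{J\not\ni i}f(i,J)/C_*^{2|J|+1}$ satisfies
$$
\tilde f\le1,\qquad \tilde f\le\mathbf 1_{I\setminus F}+\tfrac12P\tilde f.
$$
Since $f(i,\emptyset)\ge e^{-\gamma T}\mathbb P(\tau_i\le T)$, we conclude that
$$
\mathbb P(\tau_i\le T)\le C\sum_{k\ge0}2^{-k}(P^k\mathbf 1_{I\setminus F})_i. \tag{4.2}
$$
For $F=I$, this is pathwise uniqueness. As $F\uparrow I$, the right side tends to zero by dominated convergence.

### Step 4. Existence

By (4.2) and Borel–Cantelli, we can choose finite sets $F_k\uparrow I$ such that, almost surely, the trajectory of $\eta^k=\eta^{F_k}$ in each $Q_i\times[0,T]$ is eventually independent of $k$. Call the limit $\eta$. It is adapted to $\eta_0$ and the noise, and it is tempered by (4.1) and Fatou's lemma.

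Fix $i$ and $T$, and take $k$ so large that $i\in F_k$. Consider the noise atoms concerning $Q_i$, up to time $T$ and up to the first disagreement of $\eta$ and $\eta^k$ in $Q_i$. Let $R_k$ count those at which the indicators in (2.1), evaluated at $\eta_{s-}$ and at $\eta^k_{s-}$, differ. By $(L_\kappa)$, the compensator $A_k$ of this count is at most
$$
TL\exp\Big(\kappa\sum_jp_{ij}(B_j+B_j^k)\Big)\sum_jp_{ij}(B_j+B_j^k)\mathbf 1\{\eta\ne\eta^k\text{ on }Q_j\times[0,T]\}.
$$
The exponential factor is tight, by (4.1). In the last sum, any finitely many terms eventually vanish, and the tail has uniformly small mean. Hence $A_k\to0$ in probability.

For every $\epsilon>0$ we have $\mathbb P(R_k\ge1)\le\epsilon+\mathbb P(A_k\ge\epsilon)$, so $R_k\to0$ in probability. If $R_k=0$ and $\eta=\eta^k$ on $Q_i\times[0,T]$, then $\eta$ satisfies (2.1) there. Thus $\eta$ is a solution. Taking $F'=I$ in (4.2) gives convergence of the finite-volume solutions.

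### Step 5. Regularity and the Markov property

Lemma 5 with $\eta'=\eta$ gives $\mathbb E\exp(\kappa p_*\,m\cdot n(\eta_t))\le C_*^{|m|}$. So $\eta_t$ satisfies the assumption on $\eta_0$.

After an $\mathcal F_s$-measurable relabelling, the noise after time $s$ is a copy of the original noise, independent of $\mathcal F_s$. The process $(\eta_{s+t})_{t\ge0}$ is a tempered solution for this noise. It is therefore the limit of the finite-volume solutions started from $\eta_s$. This gives the Markov property and completes the proof. ∎

**Remark 6.** Suppose that $\mu_k\to\mu$ locally and that all these laws satisfy the hypothesis with the same constants. Then $\mu_k\mathsf T_t\to\mu\mathsf T_t$ locally. Indeed, this is clear for $\mathsf T_t^F$ with $F$ finite, and the error bound (4.2) is uniform in $k$.

## 5. Proof of Theorem 2

### Step 1. The free process

Let $\xi$ solve (2.1) from $\eta_0$ with birth rate $\Lambda$ and death rate $1$. Every solution started from a subset of $\eta_0$ is contained in $\xi$. Put $\nu_t=e^{-t}\nu_0+(1-e^{-t})\nu$.

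Between times $s$ and $t$, the free dynamics keeps each particle independently with probability $e^{-(t-s)}$. It also adds an independent Poisson process of intensity $(1-e^{-(t-s)})\nu$. Since
$$
\nu_t=e^{-(t-s)}\nu_s+(1-e^{-(t-s)})\nu,
$$
expanding the tensor power gives the following fact.

> $(*)$ If a measure on configurations has factorial moment measures at most $C\nu_s^{\otimes k}$ for all $k\ge0$, then its free evolution to time $t$ has factorial moment measures at most $C\nu_t^{\otimes k}$.

In particular, the factorial moment measures of $\xi_t$ are at most $\nu_t^{\otimes k}$. So finite-volume solutions do not explode, and every solution stays sub-Poisson.

### Step 2. Shared particles seen from a discrepancy

We compare two solutions in either of two situations, each with a source term $w_t$.

* **(A)** Both start from $\eta_0$, in volumes $F\subseteq F'$. Put $w_t=\mathbf 1_{S\setminus Q_F}\nu_t$.
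* **(B)** Both are in volume $I$, started from $\eta_0$ and from $\emptyset$. Put $w_t=e^{-t}\nu_0$.

Let $\Delta_t=\eta_t\triangle\eta_t'$ be the discrepancies and $\Sigma_t=\eta_t\cap\eta'_t$ the shared particles. Let $H_t^k$ be the mean measure of the tuples $(y,x_1,\dots,x_k)$ with $y\in\Delta_t$ and distinct $x_1,\dots,x_k\in\Sigma_t$. Call a measurable family of measures $v=(v_t)$ a *majorant* if
$$
H_t^k\le v_t\otimes\nu_t^{\otimes k}\qquad\text{for all }t\ge0,\ k\ge0.
$$
By Step 1, $\nu_\bullet=(\nu_t)$ is a majorant. Write $(rv)(x)=\int r(x,y)v(dy)$, and similarly $av$ and $bv$. Define
$$
(\mathcal Lv)_t(dy)=\int_0^te^{-(t-s)}(rv_s)(y)\,(\nu+e^{-s}\nu_0)(dy)\,ds.
$$

**Claim.** *If $v$ is a majorant, then so is $w+\mathcal Lv$.*

The discrepancies outside $Q_F$ in (A), or the initial particles in (B), contribute at most $w_t\otimes\nu_t^{\otimes k}$ to $H^k_t$. This follows from the expansion in Step 1.

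Every other discrepancy $y$ is created at some time $s\in(0,t]$, by a birth or death accepted by exactly one solution. We bound the mean rate of such creations jointly with $l$-tuples of distinct particles of $\Sigma_s$.

For a birth, the creation rate is at most $\beta(dy)\sum_{y'\in\Delta_{s-}}a(y,y')$, and $\Sigma_s=\Sigma_{s-}$. The bound on $H_s^l$ gives a joint rate of at most
$$
(av_s)(y)\beta(dy)\otimes\nu_s^{\otimes l}.
$$
For a death, each $y\in\Sigma_{s-}$ becomes a discrepancy at rate at most $\sum_{y'\in\Delta_{s-}}b(y,y')$, and then $\Sigma_s=\Sigma_{s-}\setminus\{y\}$. The bound on $H_s^{l+1}$ gives a joint rate of at most
$$
(bv_s)(y)\nu_s(dy)\otimes\nu_s^{\otimes l}.
$$
The sum of these two rates is at most
$$
(rv_s)(y)\,(\nu+e^{-s}\nu_0)(dy)\otimes\nu_s^{\otimes l}. \tag{5.1}
$$

For $y$ to belong to $\Delta_t$, its death noise must have no atom in $(s,t]\times(0,1]$. This has conditional probability $e^{-(t-s)}$. A discrepancy never becomes shared again, so $\Sigma_t$ is contained in the free evolution of $\Sigma_s$. Given $\mathcal F_s$, that evolution is independent of the death noise of $y$. Apply $(*)$ to (5.1) and integrate over $s$, using the compensation formula. The result is at most $(\mathcal Lv)_t\otimes\nu_t^{\otimes k}$, which proves the claim.

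It follows that, for every $n$,
$$
\sum_{j<n}\mathcal L^jw+\mathcal L^n\nu_\bullet\quad\text{is a majorant.} \tag{5.2}
$$

Condition (2.2) says that $\int r(x,y)g(y)\nu(dy)\le Mg(x)$. Let $C_0$ be the moderateness constant of $\nu_0$. If $rv_s\le h(s)g$ for all $s$, then
$$
\begin{aligned}
r(\mathcal Lv)_t&\le g\int_0^te^{-(t-s)}(M+C_0e^{-s})h(s)\,ds,\\
(\mathcal Lv)_t(Q_i)&\le C_i\int_0^te^{-(t-s)}h(s)\,ds.
\end{aligned}\tag{5.3}
$$
Since $r\nu_t\le Cg$, we get $r(\mathcal L^n\nu_\bullet)_t\le Cg\,(Ct)^n/n!$. So the last term of (5.2) is negligible as $n\to\infty$.

### Step 3. Proof of (i)

In situation (A), let $i\in F$. The probability of a disagreement in $Q_i\times[0,T]$ is at most the mean number of discrepancies created there. By (5.1) with $l=0$ and (5.2), this is at most
$$
\sum_{j\ge0}\int_0^T\!\int_{Q_i}r(\mathcal L^jw)_s\,d(\nu+\nu_0)\,ds. \tag{5.4}
$$
For $F=I$ this vanishes, which proves uniqueness. The expression is finite when $w$ is replaced by the larger family $\nu_\bullet$. Hence it tends to zero as $F\uparrow I$, by dominated convergence.

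Now construct $\eta$ as in Step 4 of Section 4. For the pair $\eta,\eta^k$, the compensator $A_k$ is at most
$$
\int_0^T\sum_{y\in\Delta_s}\Big[\int_{Q_i}a(x,y)\beta(dx)+\sum_{x\in\Sigma_s\cap Q_i}b(x,y)\Big]ds.
$$
This is dominated by the same expression with $y\in\xi_s$ and $x\in(\xi_s\setminus\{y\})\cap Q_i$, which has finite mean by moderateness. Each particle eventually leaves $\Delta_s$ as $k\to\infty$, so $A_k\to0$ in mean. Thus $\eta$ is a solution.

The Markov property follows as in Section 4. So does Remark 6, for laws with a common $\nu_0$, using (5.4) in place of (4.2).

### Step 4. Proof of (ii)

In situation (B), $rw_t\le C_0e^{-t}g$. By (5.3), $\sum_jr(\mathcal L^jw)_t\le h(t)g$, where
$$
h(t)=C_0e^{-t}+\int_0^te^{-(t-s)}(M+C_0e^{-s})h(s)\,ds.
$$
Solving this equation gives $h(t)\le C_0e^{C_0}e^{-(1-M)t}$. Then (5.2) and the second line of (5.3) give
$$
\mathbb E\Delta_t(Q_i)\le C_i'e^{-(1-M)t}, \tag{5.5}
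$$
where the constant depends on the initial law only through $\nu_0$.

Let $\pi_t$ be the law at time $t$ started from $\emptyset$. All these laws are sub-Poisson with $\nu_0=\nu$. Applying (5.5) with initial law $\pi_s$ gives
$$
\|\pi_{t+s}-\pi_t\|_J\le C_Je^{-(1-M)t}\qquad\text{uniformly in }s.
$$
So $\pi_t$ converges locally, at this rate, to a law $\pi$. This law is sub-Poisson by Fatou's lemma, and stationary by Remark 6. Now (5.5) gives the stated bound for every sub-Poisson $\mu$, and uniqueness of $\pi$ follows.

### Step 5. Proof of (iii)

Take $S=\{1,2,\dots\}$ with singleton cells and $\beta\{i\}=R^{2i}$, where $R$ will be large. Write $y_i=n_i/\beta\{i\}$. Since $M_1+M_2>1$, we can choose $\epsilon>0$ with
$$
0<\rho_-:=\frac{1-M_1\epsilon}{1+M_2\epsilon}<1-\epsilon.
$$
Put $\rho_+=1$. There is a 1-Lipschitz function $\psi:\mathbb R\to[0,\epsilon]$ equal to $\epsilon$ near $\rho_-$ and to $0$ near $\rho_+$. Set
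$$
\lambda(i,\eta)=1-M_1\psi(y_{i+1}),\qquad\delta(i,\eta)=1+M_2\psi(y_{i+1}).
$$
The Lipschitz kernels of these rates have the required integrals.

Fix a sign. Let $\xi^\pm$ be the stationary process with the constant rates obtained by replacing $y_{i+1}$ by $\rho_\pm$. Its law at each time is Poisson with intensity $\rho_\pm\beta$. Start $\eta$ from $\xi_0^\pm$, with the same noise, and put
$$
u_i(t)=\mathbb E(\eta_t\triangle\xi_t^\pm)\{i\}/\beta\{i\}\le2.
$$

Discrepancies at $i$ are created only while $y_{i+1}(\eta)$ lies outside a fixed neighbourhood of $\rho_\pm$. By Markov's inequality, this event has probability at most $C(u_{i+1}+R^{-i-1})$. It depends only on the initial particles and noise at sites greater than $i$, so it is independent of $\xi^\pm\{i\}$. On this event, the creation rate is at most $M_1\beta\{i\}+M_2\xi^\pm\{i\}$. Discrepancies die at rate at least 1. Therefore
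$$
u_i(t)\le C\int_0^te^{-(t-s)}\big(u_{i+1}(s)+R^{-i-1}\big)\,ds,
$$
with $C$ independent of $R$.

After $k$ iterations the remainder is at most $2(Ct)^k/k!$. Hence $\sup_tu_1(t)\le\sum_{k\ge1}C^kR^{-k-1}$. For large $R$, the mean of $y_1(\eta_t)$ therefore stays within $(\rho_+-\rho_-)/3$ of $\rho_\pm$ for all $t$. These variables are uniformly integrable by Step 1, so the two laws have no common limit. ∎

## 6. Proof of Theorem 3

### Step 1. Choice of cells, and proof of (i)

Choose a bounded nonincreasing function $\psi$ with
$$
\phi^-(x)+\min(1,|\phi(x)|)\le\psi(|x|),\qquad \int\psi(|x|)\,dx<\infty.
$$
For the grid of cubes of side $l\le1$, put
$$
K=\sum_j\psi(\operatorname{dist}(Q_i,Q_j)),\qquad p_{ij}=\psi(\operatorname{dist}(Q_i,Q_j))/K.
$$
Then $K\le Cl^{-d}$. Since $|x|^d\phi(x)\to\infty$ at the origin, we can fix $l$ so that $\phi(x-y)\ge A:=12K$ whenever $x$ and $y$ lie in the same cube.

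As in the classical stability estimates [R], it follows that $\phi*\eta\ge An_i-KN_i$ on $Q_i$. With $\rho=1/12$, this gives
$$
\lambda_i\le ze^{A(\rho N_i-n_i)}\le ze^{KN_i}. \tag{6.1}
$$
Next use $|e^{-u}-e^{-v}|\le(e^{-u}+e^{-v})\min(1,|u-v|)$ and the subadditivity of $\min(1,\cdot)$. For all $\eta,\eta'\in\Gamma$, we obtain
$$
\int_{Q_i}|\lambda(x,\eta)-\lambda(x,\eta')|\,dx\le K\bar\lambda_i\sum_jp_{ij}|\eta-\eta'|(Q_j). \tag{6.2}
$$
Where both energies are infinite, the integrand is zero. Thus $(L_K)$ and case (b) of Theorem 1 hold, which proves (i).

In Steps 2–4, $\eta$ and $\eta'$ are solutions in the same volume $F\subseteq I$, started from a regular $\eta_0$ and from $\emptyset$. We set $\lambda_i=0$ for $i\notin F$. No constant depends on $F$.

### Step 2. A Lyapunov function that fast births decrease

Put
$$
h_i=(\rho N_i-n_i-1)^+,\qquad U_i=n_i+3h_i,\qquad\mathcal C=\{\theta\in\ell^1_+:P\theta\le2\theta\},
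$$
and $\zeta=6ze^{2A}$.

**Lemma 7.** *If $\theta\in\mathcal C$ and $\sup_i\theta_i\le1/64$, then $e^{\theta\cdot\bar U}$ has growth rate at most*
$$
\zeta|\theta|-\tfrac16\,\theta\cdot(\bar U+\bar\lambda).
$$

*Proof.* First consider one solution. A birth in $Q_i$ increases each $h_j$ by at most $\rho p_{ij}$. If $h_i\ge1$, it changes $h_i$ by exactly $\rho p_{ii}-1$. So it changes $\theta\cdot U$ by at most
$$
\theta_i+3\rho(P\theta)_i-3\theta_i\mathbf 1\{h_i\ge1\}\le\theta_i\big(-1+3\cdot\mathbf 1\{h_i<1\}\big).
$$

A death in $Q_i$ increases no $h_j$ with $j\ne i$. It increases $h_i$ by at most 1, and only if $n_i<\rho N_i$. So it changes $\theta\cdot U$ by at most
$$
\theta_i\big(-1+3\cdot\mathbf 1\{n_i<\rho N_i\}\big).
$$

An event in the coupled process therefore changes $\theta\cdot\bar U$ by at most $\theta_is$, where $s$ is a sum of one or two of the factors in parentheses. Since $|s|\le4$,
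$$
e^{\theta_is}-1\le\theta_is+\theta_i^2s^2\le\theta_i(s+\tfrac14).
$$
By (6.1), $\lambda_i\le ze^{2A}$ when $h_i<1$. Hence each solution contributes to the growth rate at most
$$
\sum_i\theta_i\big[3ze^{2A}-\tfrac34\lambda_i-\tfrac34n_i+3\rho N_i\big].
$$
Finally, $3\rho\,\theta\cdot N=\frac14(P\theta)\cdot n\le\frac12\theta\cdot n$. This also gives $\theta\cdot U\le\frac32\theta\cdot n$. So the last two terms contribute at most $-\frac14\theta\cdot n\le-\frac16\theta\cdot U$. ∎

Fix $\epsilon=1/1152$, so that $18\epsilon=1/64$, and fix $T=(6/\epsilon)\log8$. Take $z<1$ so small that $\zeta T\le1/2$. Let
$$
\mathcal C_0=\{\theta\in\mathcal C:\sup_i\theta_i\le12\epsilon\}.
$$
For $\theta\in\mathcal C_0$, apply Lemma 7 along the path $s\mapsto e^{(s-t)/6}\theta$. By regularity of $\eta_0$,
$$
\mathbb Ee^{\theta\cdot\bar U(t)}\le\exp\big((6\zeta+Ce^{-t/6})|\theta|\big)\le e^{|\theta|}\qquad(t\ge t_0), \tag{6.3}
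$$
where $t_0$ depends only on the regularity constants.

Let $D_i(t)$ be the event that $\eta_t\ne\eta'_t$ on $Q_i$. Define
$$
\Phi(t)=\sup_{i\in I,\ \theta\in\mathcal C_0}e^{-|\theta|}\,\mathbb E\big[e^{\theta\cdot\bar U(t)};D_i(t)\big].
$$
Then $\mathbb P(D_i(t))\le\Phi(t)\le1$ for $t\ge t_0$. We will show that, for small $z$,
$$
\Phi(t+T)\le\tfrac12\Phi(t)\qquad(t\ge t_0). \tag{6.4}
$$

### Step 3. Weights

Shift time so that $t$ becomes $0$, and write $\Phi=\Phi(t)$. Fix $\theta\in\mathcal C_0$. Put
$$
\theta^i=\epsilon\sum_{k\ge0}2^{-k}P^ke_i.
$$
Then $\theta^i\in\mathcal C$ and $|\theta^i|=2\epsilon$, and every entry of $\sum_i\theta^i$ equals $2\epsilon$. For $0\le s\le T$, define
$$
\begin{aligned}
W(s)&=\exp\big(2^{s/T-1}\theta\cdot\bar U(s)+\zeta|\theta|(T-s)\big),\\
V_i(s)&=\exp\big(\theta^i\cdot\bar U(s)+2\epsilon\zeta(T-s)\big)\ \ge\ e^{\epsilon\bar n_i+\epsilon\bar N_i/2}.
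\end{aligned}
$$

Let $Z=WV^m$, where $m:I\to\{0,1,2,3\}$ is finitely supported. The coefficient of $\bar U$ in $\log Z$ lies in $\mathcal C$ and has entries at most $18\epsilon$. Hence $Z(s)\le2Z(s-)$. By Lemma 7 and $T\ge6\log2$,
$$
Z\text{ has growth rate at most }-\frac\epsilon6\sum_km_k(\bar n_k+\bar\lambda_k). \tag{6.5}
$$
At $s=0$ the coefficient is $\theta/2+\sum_im_i\theta^i$, which lies in $\mathcal C_0$. Using (6.3), the definition of $\Phi$ and $\zeta T\le1/2$, we get
$$
\mathbb EZ(0)\le e^{|\theta|}2^{|m|},\qquad\mathbb E[Z(0);D_j(0)]\le\Phi e^{|\theta|}2^{|m|}\quad\text{for all }j. \tag{6.6}
$$

We now extract a small factor from the birth rate. If $\bar N_i\le\log(1/z)/(2K)$, then $\bar\lambda_i\le2\sqrt z$ by (6.1). Otherwise $V_i\ge z^{-\epsilon/(4K)}$. In both cases,
$$
\bar\lambda_i\le c_z(1+\bar\lambda_i)V_i,\qquad\text{where }c_z=2\sqrt z+z^{\epsilon/(4K)}.
$$

Let $\tau_j$ be the first time $s\ge0$ at which the solutions differ in $Q_j$. Call a birth *discrepant* if exactly one solution accepts it. By (6.2) and $\bar n_j\le V_j/\epsilon$, the intensity of discrepant births in $Q_i$ is at most (3.3), with
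$$
q_i=(Kc_z/\epsilon)(1+\bar\lambda_i).
$$
Shared particles die simultaneously, so a positive $\tau_i$ is always the time of a discrepant birth.

If $m_k\ge1$, then (3.1) and (6.5) give, for stopping times $\sigma\le T$,
$$
\mathbb E\Big[\int_\sigma^Tq_kZ\,ds\,\Big|\,\mathcal F_\sigma\Big]\le\omega Z(\sigma),\qquad\omega=\frac{Kc_z}\epsilon\Big(T+\frac6\epsilon\Big). \tag{6.7}
$$
Choose $z_0$ so that, in addition, $\omega\le1/64$ for $z\le z_0$.

### Step 4. Proof of (6.4)

Fix a cell $o$. Apply Lemma 4 with $WV_o$ in place of $W$ and with $C_*=2$. Here $Z_{j,J}=WV^m$, where $m=e_o+e_j+2\cdot\mathbf 1_J$ has entries at most 3 and $|m|=2|J|+2$. By (6.6),
$$
f(j,J)\le\Phi e^{|\theta|}4^{|J|+1}+2\omega\sum_{k\notin J\cup\{j\}}p_{jk}f(k,J\cup\{j\}).
$$
By optional stopping we also have $f(j,J)\le e^{|\theta|}4^{|J|+1}$. Since $8\omega\le1/8$, iteration gives
$$
f(j,\emptyset)\le8\Phi e^{|\theta|}.
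$$

Let $\sigma$ be the time of the first discrepant birth in $Q_o$ after time $0$. Use, in order, optional stopping for $W$, compensation, and (6.7):
$$
\begin{aligned}
\mathbb E[W(T);\sigma\le T]&\le\mathbb E[W(\sigma);\sigma\le T]\\
&\le2\sum_jp_{oj}\,\mathbb E\int_0^Tq_oWV_oV_j\mathbf 1\{\tau_j<s\}\,ds\\
&\le2\omega\sum_jp_{oj}f(j,\emptyset)\ \le\ \tfrac14\Phi e^{|\theta|}.
\end{aligned}
$$

On $D_o(T)\cap\{\sigma>T\}$, a discrepancy in $Q_o$ survives throughout $[0,T]$. So $D_o(0)$ occurs and $\bar n_o\ge1$ throughout. By (3.1) and (6.5), the process $WV_o\exp(\frac\epsilon6\int_0^\cdot\bar n_o\,ds)$ is a supermartingale. Therefore
$$
\mathbb E[W(T);D_o(T),\sigma>T]\le e^{-\epsilon T/6}\,\mathbb E[W(0)V_o(0);D_o(0)]\le\tfrac14\Phi e^{|\theta|}.
$$

Since $W(T)=e^{\theta\cdot\bar U(T)}$, adding the two bounds proves (6.4). With $\gamma=(\log2)/T$, we obtain
$$
\mathbb P(D_i(t))\le Ce^{-\gamma t}, \tag{6.8}
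$$
where $C$ depends only on the regularity constants of $\eta_0$.

### Step 5. The stationary law

Let $H$ be the total pair energy of a finite configuration. Since $n\cdot Pn\le n\cdot n$,
$$
2H\ge\sum_in_i\big(A(n_i-1)-KN_i\big)\ge-A\sum_in_i.
$$
So $\mu_F$ is well defined and its particle number has all exponential moments. By detailed balance and non-explosion, $\mu_F\mathsf T_t^F=\mu_F$.

We claim that the $\mu_F$ are regular uniformly in $F$. For $0\le\theta\le\Theta$, let $\mathbb E_\theta$ denote expectation under the normalized measure $e^{\theta\cdot n}\mu_F$. The Mecke identity for the Poisson process [GK, (1.3)] gives, for $i\in F$ and measurable $G\ge0$,
$$
\mathbb E_\theta\sum_{x\in\eta\cap Q_i}G(\eta-\varepsilon_x)=e^{\theta_i}\,\mathbb E_\theta[\lambda_iG].
$$
Take $G=\mathbf 1\{n_i\ge\rho N_i\}$. By (6.1), $\mathbb E_\theta[n_i;\ n_i-1\ge\rho N_i]\le ze^\Theta$. Hence
$$
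\mathbb E_\theta n_i\le ze^\Theta+1+\rho\max_{j\in F}\mathbb E_\theta n_j,
$$
and so $\mathbb E_\theta n_i\le(ze^\Theta+1)/(1-\rho)$. The claim follows from
$$
\log\mu_F(e^{\theta\cdot n})=\int_0^1\theta\cdot\mathbb E_{s\theta}n\,ds.
$$

Let $\pi_t$ and $\pi_t^F$ be the laws at time $t$ started from $\emptyset$, in volumes $I$ and $F$. Applying (6.8) with initial law $\mu_F$ gives
$$
\|\mu_F-\pi_t^F\|_J\le C|J|e^{-\gamma t}\qquad\text{uniformly in }F.
$$
For fixed $t$, $\pi_t^F\to\pi_t$ locally, by part (i). It follows that $\mu_F$ converges locally to a law $\pi$, and that
$$
\|\pi-\pi_t\|_J\le C|J|e^{-\gamma t}.
$$
The law $\pi$ is regular by Fatou's lemma. By Remark 6 and the uniform bound (4.2),
$$
\pi\mathsf T_t=\lim_F\mu_F\mathsf T_t=\lim_F\mu_F\mathsf T_t^F=\pi.
$$
Finally, for any regular $\mu$, (6.8) gives $\|\mu\mathsf T_t-\pi_t\|_J\le C_\mu|J|e^{-\gamma t}$. This yields the stated rate and the uniqueness of $\pi$. ∎
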